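\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Uniform classification of unit balls]{On the uniform classification of
the unit balls of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the unit spheres of $c_0$ and $C[0,1]$ are uniformly
homeomorphic. This comes from a description of the separable Banach spaces $X$
for which uniformly continuous maps with values in the unit ball $B_X$ can
always be extended: they are exactly those for which $B_X\times B_{c_0}$ is
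uniformly homeomorphic to $B_{c_0}$. When $X$ contains $c_0$, the extension
property holds if and only if the unit sphere of $X$ is uniformly homeomorphic
to that of $c_0$. This applies to all separable infinite dimensional $C(K)$
spaces and $L_1$-preduals, and to $c_0\oplus Y$ for every separable
superreflexive space $Y$.
\end{abstract}

\maketitle

\section{Introduction - Notation}

For two metric spaces $M$ and $N$, we write $M\approx N$ when there is a
bijection from $M$ onto $N$ which is uniformly continuous together with its
inverse. Finite products carry the maximum metric, and $M^\N$ carries the
product uniformity. Banach spaces are real. The closed unit ball and the unit
sphere of $X$ are $B_X$ and $S_X$, and we abbreviate $B_{c_0}$ to $B$.

A bounded metric space $M$ has the \emph{extension property} if each uniformly
continuous map from a subset of a metric space $N$ into $M$ has a uniformly
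continuous extension from $N$ into $M$. Such spaces are also called absolute
uniform retracts. The property is preserved by uniform homeomorphisms and by
uniformly continuous retractions. Bounded uniformly continuous maps into
$\ell_\infty$ can be extended coordinatewise. Hence a bounded subset of
$\ell_\infty$ has the extension property exactly when it is the range of a
uniformly continuous retraction of $\ell_\infty$ (see \cite[Chapter 1]{BL}).

The basic examples are due to Lindenstrauss \cite{L}: the unit balls of $c_0$,
of $C(K)$ for $K$ compact metric, and of uniformly convex spaces. For the
first two, Lipschitz maps even have Lipschitz extensions. Following Naor's
work on $L_p$ spaces \cite{N}, Lancien and Randrianantoanina \cite{LR}
examined when H\"older maps into these spaces can be extended with the same
constant. They found that this problem separates $c_0$ from $c$, while it has
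the same answer for all separable infinite dimensional $C(K)$ spaces. Kalton
\cite{K2} then proved that a loss of a factor $2$ always suffices. He also
produced a subspace of $L_1$ whose ball fails the extension property
\cite{K4}.

A second line of work concerns the uniform classification of balls and
spheres. Mazur \cite{M} showed that the spheres of the spaces $L_p$,
$1\le p<\infty$, are all uniformly homeomorphic. Odell and Schlumprecht
\cite{OS} proved that a space with an unconditional basis has the sphere of a
Hilbert space if and only if it has finite cotype, and Chaatit \cite{C}
treated Banach lattices. The ball of $c_0$ is of a different kind. It does not
embed uniformly into a Hilbert space (Enflo \cite{E}), a stable Banach space
(Raynaud \cite{R}) or a reflexive space (Kalton \cite{K3}). For the whole
spaces, Johnson, Lindenstrauss and Schechtman \cite{JLS} proved that a $C(K)$
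space which is uniformly homeomorphic to $c_0$ is isomorphic to $c_0$. As far
as we know, it was not decided whether the balls of $c_0$ and $C[0,1]$ are
uniformly homeomorphic.

Our purpose is to show that these two subjects are tied together. Among the
separable spaces containing $c_0$, the extension property determines the unit
ball up to uniform homeomorphism. This is a uniform counterpart, for unit
balls, of Toru\'nczyk's theorem \cite{T} that absolute retracts are
topological factors of normed spaces.

Section 2 deals with $c_0$ itself. We prove there that $B\approx B^\N$.

Section 3 contains the main theorem. For a separable Banach space $X$, the ball
$B_X$ has the extension property if and only if $B_X\times B\approx B$. If $X$
contains $c_0$, this is also equivalent to $B_X\approx B$, and to
$S_X\approx S_{c_0}$.

In section 4 we deduce that all separable infinite dimensional $C(K)$ spaces,
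and more generally all such $L_1$-preduals, have uniformly homeomorphic
spheres. So there is an analogue of the Mazur map between $c_0$ and $C[0,1]$.
We also treat spaces of vector valued continuous functions.

\section{The unit ball of $c_0$}

As in Kalton's papers \cite{K1,K4}, it is convenient to work with homogeneous
maps. A \emph{cone} is a subset of a Banach space which is stable under
multiplication by nonnegative scalars. A map $F$ between cones is
\emph{regular} if it is positively homogeneous and uniformly continuous on
bounded sets. Then $\|F(u)\|\le C\|u\|$ for some $C$, so compositions of
regular maps are regular. A bijection is \emph{biregular} if it is regular
together with its inverse. A \emph{gauge} on a cone is a regular real function
$\nu$ such that $\nu(u)\ge c\|u\|$ for some $c>0$.

\begin{lem}\label{radial}
Let $\Phi$ be a biregular bijection between two cones, equipped with gauges
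$\nu$ and $\nu'$. Set $\Psi(0)=0$ and
$$\Psi(u)=\frac{\nu(u)}{\nu'(\Phi(u))}\,\Phi(u)\qquad(u\ne0).$$
Then $\Psi$ is biregular and $\nu'\circ\Psi=\nu$. In particular,
$\{\nu\le1\}\approx\{\nu'\le1\}$ and $\{\nu=1\}\approx\{\nu'=1\}$.
\end{lem}

\begin{proof}
The scalar factor lies between two positive constants, and it is uniformly
continuous on each set $\{r\le\|u\|\le R\}$ with $r>0$. So $\Psi$ is uniformly
continuous on these sets and $\|\Psi(u)\|\le C\|u\|$. Hence it is regular. Its
inverse is obtained from $\Phi^{-1}$ by the same formula, with $\nu$ and $\nu'$
exchanged.
\end{proof}

The next lemma shows that $c_0$ absorbs intervals, uniformly in their length.
The recursion in its proof is modelled on Pitman's transform \cite{P} and on
the carrier of a box-ball system \cite{TM}.

\begin{lem}\label{carrier}
To each closed interval $J\subset\R$ containing $0$, one can associate a
bijection $T_J:\R\times c_0\to J\times c_0$ with the following properties.
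\begin{enumerate}
\item $T_J(0)=0$, and $T_{tJ}(tu)=tT_J(u)$ for $t>0$.
\item If the Hausdorff distance between $J$ and $J'$ is at most $D$ and
$\|u-u'\|\le D$, then $\|T_J(u)-T_{J'}(u')\|\le 11D$. The same estimate holds
for the inverse maps.
\end{enumerate}
\end{lem}

\begin{proof}
Denote by $\pi_J(a)$ the point of a closed interval $J$ which is nearest to
$a$. It is the median of $a$ and the endpoints of $J$, so that
\begin{equation}\label{median}
|\pi_J(a)-\pi_{J'}(a')|\le\max\{|a-a'|,\,d_H(J,J')\},
\end{equation}
where $d_H$ is the Hausdorff distance.

Given $(a_0,x)\in\R\times c_0$, define for $n\ge1$
\begin{equation}\label{forward}
a_n=\pi_{x_n+J}(a_{n-1}),\qquad y_n=a_{n-1}+a_n-x_n.
\end{equation}
The first equation reads $a_n-x_n=\pi_J(a_{n-1}-x_n)$. In view of the second
one, it can be rewritten as $y_n-a_{n-1}=\pi_J(y_n-a_n)$. Thus \eqref{forward}
is equivalent to
\begin{equation}\label{backward}
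a_{n-1}=\pi_{y_n-J}(a_n),\qquad x_n=a_{n-1}+a_n-y_n.
\end{equation}

Compare \eqref{forward} with the recursion in which $x_k$ is replaced by $0$
for $k>n$. By \eqref{median},
$$\forall m>n\qquad |a_m-\pi_J(a_n)|\le\sup_{k>n}|x_k|.$$
So $(a_n)$ converges to some $b\in J$, and $y_n\to2b$. We put $v_n=y_n-2b$ and
$T_J(a_0,x)=(b,v)$. Property (1) is clear.

Conversely, let $(b,v)\in J\times c_0$ and $y_n=v_n+2b$. Let
$(a^N_n)_{0\le n\le N}$ be the solution of the first equation of
\eqref{backward} with $a^N_N=b$. Since $b\in 2b-J$, the constant sequence $b$
is a solution when $v=0$. Hence \eqref{median} yields, for $n\le N\le N'$,
$$|a^N_n-b|\le\sup_{k>n}|v_k|,\qquad
|a_n^{N'}-a_n^N|\le|a^{N'}_N-b|\le\sup_{k>N}|v_k|.$$
Therefore $a_n=\lim_Na^N_n$ exists, and it is a solution which tends to $b$.
It is the only one, since any solution satisfies $|a_n-a^N_n|\le|a_N-b|$. The
second equation of \eqref{backward} now defines $x\in c_0$. This proves that
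$T_J$ is bijective.

We turn to (2). In \eqref{forward}, inequality \eqref{median} gives
$|a_n-a'_n|\le2D$ for all $n$. So $|b-b'|\le2D$ and $\|v-v'\|\le9D$. For the
inverses, we have $|y_n-y_n'|\le3D$. Applying \eqref{median} to the sequences
$(a_n^N)$, we get $|a_n-a'_n|\le4D$, and then $\|x-x'\|\le11D$.
\end{proof}

\begin{theorem}\label{power}
The ball $B$ is uniformly homeomorphic to $B^\N$.
\end{theorem}

\begin{proof}
The set
$$Q=\{b\in c_0(\N^2):\ |b_{k,i}|\le2^{-k}\ \text{for all }k,i\}$$
is uniformly homeomorphic to $B^\N$. The spaces $E=c_0(\N^2;\R\times c_0)$ and
$F=c_0(\N^2;c_0)$ are isometric to $c_0$. For $s\ge0$, apply Lemma
\ref{carrier} in the coordinate $(k,i)$ with $J=[-2^{-k}s,2^{-k}s]$. This gives
bijections
$$R_s:E\to sQ\times F,\qquad R_s(u)=(b_s(u),v_s(u)).$$
Both $R_s(u)$ and $R_s^{-1}(b,v)$ are $11$-Lipschitz and positively
homogeneous as functions of all their variables, including $s$.

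Consider the cone
$$C=\Big\{(t,b,v):\ t\ge0,\ v\in F,\ b\in\frac{t+\|v\|}{22}\,Q\Big\}$$
and the map $\Phi:C\to[0,\infty)\times E$ given by
$$\Phi(t,b,v)=(t,R_s^{-1}(b,v)),\qquad s=\frac{t+\|v\|}{22}.$$
It is Lipschitz and positively homogeneous. The preimages of $(t,u)$
correspond to the fixed points of $s\mapsto(t+\|v_s(u)\|)/22$. This is a
$\frac12$-Lipschitz self-map of $[0,\infty)$. So it has a unique fixed point,
which is a Lipschitz function of $(t,u)$. Hence $\Phi$ is biregular.

We use Lemma \ref{radial} with the gauges $t+\|v\|$ and $t+\|u\|$. Their level
sets at height $1$ are uniformly homeomorphic to $Q\times B_F$ and $B_E$,
respectively. Thus $B\approx B^\N\times B\approx B^\N$.
\end{proof}

The case of a half-line will allow us to pass from balls to spheres.

\begin{prop}\label{sphere}
Let $X$ be a separable Banach space containing an isomorphic copy of $c_0$.
Then
$$S_X\approx B_X\approx B_X\times B.$$
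\end{prop}

\begin{proof}
By Sobczyk's theorem, the copy of $c_0$ is complemented. So $X$ is isomorphic
to $X\times c_0$ and to $X\times\R\times c_0$. The first isomorphism and Lemma
\ref{radial} give $B_X\approx B_X\times B$. Combining the two isomorphisms with
$T_{[0,\infty)}$, we obtain a biregular bijection from $X$ onto
$[0,\infty)\times X$. By Lemma \ref{radial} again,
$$S_X\approx\{(t,x):\ t\ge0,\ t+\|x\|=1\}\approx B_X.$$
\end{proof}

\section{Factors of the unit ball of $c_0$}

Here is our main result.

\begin{theorem}\label{main}
For a separable Banach space $X$, the following assertions are equivalent.
\begin{enumerate}
\item $B_X$ has the extension property.
\item $B_X\times B_{c_0}\approx B_{c_0}$.
\item $S_{X\oplus c_0}\approx S_{c_0}$.
\end{enumerate}
If $X$ contains an isomorphic copy of $c_0$, they are also equivalent to each
of:
\begin{enumerate}
\item[(4)] $B_X\approx B_{c_0}$.
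\item[(5)] $S_X\approx S_{c_0}$.
\end{enumerate}
\end{theorem}

We may assume that $X\ne\{0\}$. If $X$ were complemented in $c_0$, it would act
on $c_0$ by translations, and the projection would commute with this action.
Most of the work consists in imitating this situation, up to a small error,
for an arbitrary separable space. The extension property is not needed at this
stage, because the substitute $\beta$ for the projection is allowed to have
small jumps.

\begin{prop}\label{action}
Let $X\neq\{0\}$ be a separable Banach space and $0<\e\le1$. There exist a
Banach space $E$ isomorphic to $c_0$, maps $U_a:E\to E$ for $a\in X$, a
positively homogeneous map $\beta:E\to X$ and a number $\rho>0$ such that:
\begin{enumerate}
\item[(a)] $(a,\xi)\mapsto(a,U_a\xi)$ is a biregular bijection of $X\times E$;
\item[(b)] $\|U_a\xi-\xi\|\le\|a\|+\e(\|a\|+\|\xi\|)$;
\item[(c)] $\|\beta(U_a\xi)-\beta(\xi)-a\|\le\e(\|a\|+\|\xi\|)$;
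\item[(d)] $\|\beta(\xi)\|\le4\|\xi\|$, and $\|\beta(\xi)-\beta(\xi')\|\le\e$
whenever $\xi,\xi'\in B_E$ and $\|\xi-\xi'\|\le\rho$.
\end{enumerate}
\end{prop}

We need a replacement for the embedding of a metric space into its
Lipschitz-free space \cite{GK}. It takes its values in an isomorph of $c_0$,
and it is accurate only for measures whose mass is carried mostly by a few
atoms. For a finitely supported real measure $\mu$, we set
$$[\mu]=\Big(\sum_p|\mu(\{p\})|^{1/2}\Big)^2.$$
Note that $[t\mu]=|t|[\mu]$ and $[\mu+\mu']^{1/2}\le[\mu]^{1/2}+[\mu']^{1/2}$.
In particular, $[\mu+\mu']\le2[\mu]+2[\mu']$.

\begin{lem}\label{code}
Let $(P,\varrho)$ be a bounded separable metric space and $\eta>0$. There exist
a Banach space $V$ isomorphic to $c_0$ and a Lipschitz map $I:P\to B_V$ such
that
$$\Big\|\int h\,d\mu\Big\|\le\Big\|\int I\,d\mu\Big\|+\eta[\mu]$$
for every finitely supported real measure $\mu$ on $P$ and every $1$-Lipschitz
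map $h$ from $P$ into the unit ball of a Banach space.
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, we only have to consider $h:P\to[-1,1]$.
Aharoni's theorem \cite{A} provides a Lipschitz map $f:P\to c_0$ with
$\|f(p)-f(q)\|\ge\varrho(p,q)$. Choose $R>0$ with $f(P)\subset RB$, an integer
$N\ge4/\eta$, and put $n=N^2$. The $1$-Lipschitz functions from $[-R,R]^n$ into
$[-1,1]$ form a compact set for the supremum norm. Let $G$ be a finite
$\frac\eta2$-net of this set.

Let $L\subset\{0,1\}^\N$ be the set of all subsets of $\N$ with at most $n$
elements. It is a countably infinite compact space whose $(n+1)$-st derived set
is empty. So $V=C(L\times G)$ is isomorphic to $c_0$ \cite{BP}. For $x\in c_0$
and $F=\{m_1<\dots<m_k\}\in L$, write
$$x_F=(x_{m_1},\dots,x_{m_k},0,\dots,0)\in\R^n.$$
Since $x_m\to0$, the map $F\mapsto x_F$ is continuous on $L$. Hence
$$I(p)(F,g)=g(f(p)_F)$$
defines a Lipschitz map $I:P\to B_V$.

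List the atoms $p_1,p_2,\dots$ of $\mu$ so that $t_k=|\mu(\{p_k\})|$ is
nonincreasing. Then $\sum_kt_k\le[\mu]$ and $t_k\le[\mu]/k^2$, so that
$\sum_{k>N}t_k\le[\mu]/N$. Taking one norming coordinate for each pair of
atoms, we find $F\in L$ such that
$$\forall k,l\le N\qquad\|f(p_k)_F-f(p_l)_F\|\ge\varrho(p_k,p_l).$$
The function $f(p_k)_F\mapsto h(p_k)$, $k\le N$, is $1$-Lipschitz. It extends
to a $1$-Lipschitz function from $[-R,R]^n$ into $[-1,1]$. So there is $g\in G$
with $|g(f(p_k)_F)-h(p_k)|\le\eta/2$ for $k\le N$. Therefore
$$\Big|\int h\,d\mu-\Big(\int I\,d\mu\Big)(F,g)\Big|
\le\frac\eta2[\mu]+\frac2N[\mu]\le\eta[\mu].$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
The idea is the following. A vector $a\in X$ is recorded in a sequence
$w\in c_0(V)$ by adding its code to many consecutive terms of $w$. Far enough
along the sequence, $w$ is close to a short combination of codes, and $\beta$
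reads this combination. Adding one more code hardly changes the place where
the reading can start.

\medskip\noindent\emph{Step 1. Notation.}
Let $\kappa=\e/88$ and $\tau=\kappa^{1+1/\kappa}$. Let
$\zeta:[0,\infty)\to[0,1]$ be equal to $1$ on $[0,\tau]$, equal to $0$ on
$[\kappa,\infty)$, and affine in $\log s$ for $s\in[\tau,\kappa]$. Then
\begin{equation}\label{slow}
\forall s\ge0\quad\forall t\in[\kappa,1]\qquad|\zeta(s/t)-\zeta(s)|\le\kappa.
\end{equation}
Choose $0<\rho\le\kappa\tau/2$ such that $|\zeta(s)-\zeta(s')|\le\kappa$
whenever $|s-s'|\le\rho$. Put $\eta=(\rho/3)^2$.

Let $\Lambda=\{\f\in c_0:\ 1=\f_1\ge\f_2\ge\dots\ge0\}$, and let $d$ be the
maximum metric on $P=S_X\times\Lambda$. Let $V$ and $I$ be given by Lemma
\ref{code} for $(P,d/\kappa)$ and $\eta$. We set $W=c_0(V)$. All measures below
are finitely supported real measures on $P$. Define $\Gamma\mu\in W$ by
$$(\Gamma\mu)_m=\int\f_m\,I(u,\f)\,d\mu(u,\f).$$
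The map $p\mapsto\Gamma\delta_p$ is Lipschitz from $P$ into $B_W$. For
$w\in W$ and $m\ge1$, put
$$\Delta_m(w,\mu)=\sup_{k\ge m}\|w_k-(\Gamma\mu)_k\|+\eta[\mu],\qquad
\psi_m(w)=\inf_\mu\Delta_m(w,\mu).$$
The sequence $\psi(w)=(\psi_m(w))_m$ is nonincreasing, and
$\psi_m(w)\le\sup_{k\ge m}\|w_k\|$. The map $\psi:W\to c_0$ is $1$-Lipschitz
and positively homogeneous.

Suppose that $w,w'\in B_W$ and $w'=w+t\Gamma\delta_p$, with $|t|\le1$. If
$\Delta_m(w,\mu)\le1$, then $\eta[\mu]\le1$, and so
$$\eta[\mu+t\delta_p]\le\eta[\mu]+2\eta[\mu]^{1/2}+\eta
\le\eta[\mu]+3\sqrt\eta.$$
For these $\mu$ we therefore have
\begin{equation}\label{add}
\Delta_m(w',\mu+t\delta_p)\le\Delta_m(w,\mu)+\rho.
\end{equation}
They suffice to compute $\psi_m(w)$, since $\Delta_m(w,0)\le1$. By symmetry,
\begin{equation}\label{inv}
\|\psi(w')-\psi(w)\|\le\rho.
\end{equation}

\medskip\noindent\emph{Step 2. Reading a measure.}
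Call \emph{window} a nondecreasing sequence $\lambda$ in $[0,1]$ which is
eventually equal to $1$. Let $m(\lambda)$ be the first index $m$ with
$\lambda_m>0$. We set
$$\chi(\f,\lambda)=\sup_k\,\min\{\lambda_k,(2\f_k-1)_+\},\qquad
b(\mu,\lambda)=\int\chi(\f,\lambda)\,u\,d\mu(u,\f).$$
The function $\chi$ takes its values in $[0,1]$. It is $2$-Lipschitz in $\f$
and $1$-Lipschitz in $\lambda$, for the supremum norms. We claim that, for
$m\le m(\lambda)$,
\begin{equation}\label{A}
\|b(\mu,\lambda)\|\le2\big(\|(\Gamma\mu)_m\|+\eta[\mu]\big).
\end{equation}
We also claim that, if in addition $m\le m(\lambda')$ and
$\|\lambda-\lambda'\|_\infty\le2\kappa$, then
\begin{equation}\label{B}
\|b(\mu,\lambda)-b(\mu,\lambda')\|
\le20\kappa\big(\|(\Gamma\mu)_m\|+\eta[\mu]\big).
\end{equation}

Indeed, let $\mu_m$ be the measure with density $\f_m$ with respect to $\mu$.
Then $[\mu_m]\le[\mu]$ and $\int I\,d\mu_m=(\Gamma\mu)_m$. If
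$\chi(\f,\lambda)>0$, then $\f_k>1/2$ for some $k\ge m(\lambda)$, and hence
$\f_m>1/2$. Consequently
$$b(\mu,\lambda)=\int h_\lambda\,d\mu_m,\qquad\text{where}\quad
h_\lambda(u,\f)=\frac{\chi(\f,\lambda)}{\max\{\f_m,1/2\}}\,u.$$
The map $h_\lambda$ is bounded by $2$ and is $10$-Lipschitz for $d$. As
$\kappa\le1/5$, the map $h_\lambda/2$ is $1$-Lipschitz for $d/\kappa$, and
Lemma \ref{code} gives \eqref{A}. The map $h_\lambda-h_{\lambda'}$ is bounded
by $4\kappa$ and is $20$-Lipschitz for $d$. So the lemma applies to
$(h_\lambda-h_{\lambda'})/(20\kappa)$ and gives \eqref{B}.

We will use these estimates together with the inequality
\begin{equation}\label{triv}
\|(\Gamma\mu)_m\|+\eta[\mu]\le\|w\|+\Delta_m(w,\mu).
\end{equation}

\medskip\noindent\emph{Step 3. The map $\beta$.}
For $w\in W$, consider the windows
$$\lambda^0(w)=\big(\zeta(\psi_m(w))\big)_m\quad\text{and, if }w\ne0,\quad
\lambda(w)=\lambda^0(w/\|w\|).$$
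If $w\ne0$ and $m=m(\lambda(w))$, then $\psi_m(w)<\kappa\|w\|$. So we can pick
$\mu_w$ with $\Delta_m(w,\mu_w)<\kappa\|w\|$. We do this in such a way that
$\mu_{tw}=t\mu_w$ for $t>0$. Define
$$\beta(0)=0,\qquad\beta(w)=b(\mu_w,\lambda(w)).$$
This map is positively homogeneous. By \eqref{A} and \eqref{triv},
$\|\beta(w)\|\le4\|w\|$.

Say that $(\mu,\lambda)$ is \emph{adapted} to $w\in B_W$ if
$$\Delta_{m(\lambda)}(w,\mu)\le2\kappa\qquad\text{and}\qquad
\|\lambda-\lambda^0(w)\|_\infty\le\kappa.$$
We claim that every such pair satisfies
\begin{equation}\label{read}
\|\beta(w)-b(\mu,\lambda)\|\le44\kappa.
\end{equation}

If $\|w\|\le\kappa$, then $\|\beta(w)\|\le4\kappa$, while
$\|b(\mu,\lambda)\|\le6\kappa$ by \eqref{A} and \eqref{triv}.

If $\|w\|>\kappa$, then $(\mu_w,\lambda(w))$ is adapted to $w$, by
\eqref{slow}. So it is enough to compare two adapted pairs $(\mu,\lambda)$ and
$(\mu',\lambda')$. We may assume that $m=m(\lambda)\le m'=m(\lambda')$. By
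\eqref{B} and \eqref{triv},
$$\|b(\mu,\lambda)-b(\mu,\lambda')\|\le20\kappa(1+2\kappa)\le28\kappa.$$
Applying \eqref{A} to $\mu-\mu'$ at the index $m'$, we also get
$$\|b(\mu,\lambda')-b(\mu',\lambda')\|
\le4\big(\Delta_{m'}(w,\mu)+\Delta_{m'}(w,\mu')\big)\le16\kappa.$$
This proves \eqref{read}.

Now fix $w\in B_W$ and put $\lambda=\lambda^0(w)$. As
$\psi_{m(\lambda)}(w)<\kappa$, there is $\mu$ with
$\Delta_{m(\lambda)}(w,\mu)<\kappa$. The pair $(\mu,\lambda)$ is adapted to
$w$. By the choice of $\rho$, it is also adapted to each $w'\in B_W$ with
$\|w'-w\|\le\rho$. Since $88\kappa=\e$, we obtain
\begin{equation}\label{jump}
w,w'\in B_W,\ \|w'-w\|\le\rho\quad\Longrightarrow\quad
\|\beta(w')-\beta(w)\|\le\e.
\end{equation}
Suppose instead that $w'=w+t\Gamma\delta_p$ belongs to $B_W$, where $p=(u,\f)$
and $|t|\le1$. By \eqref{add} and \eqref{inv}, the pair
$(\mu+t\delta_p,\lambda)$ is adapted to $w'$. Hence \eqref{read} yields
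\begin{equation}\label{shift}
\|\beta(w')-\beta(w)-t\,\chi(\f,\lambda^0(w))\,u\|\le\e.
\end{equation}

\medskip\noindent\emph{Step 4. The maps $U_a$.}
For $\sigma\in c_0$, define $\f(\sigma)\in\Lambda$ by
$$\f(\sigma)_1=1,\qquad
\f(\sigma)_{m+1}=\min\Big\{1,\ \frac2\tau\sup_{k\ge m}|\sigma_k|\Big\}.$$
Define $\gamma:X\times c_0\to W$ by $\gamma(0,\sigma)=0$ and, for $a\ne0$,
$$\gamma(a,\sigma)=\|a\|\,\Gamma\delta_p,\qquad
p=\Big(\frac a{\|a\|},\ \f\Big(\frac\sigma{\|a\|}\Big)\Big).$$
This map is positively homogeneous and $\|\gamma(a,\sigma)\|\le\|a\|$. For each
$r>0$, it is Lipschitz on the bounded subsets of $\{\|a\|\ge r\}$. So it is
regular.

Let $E=W\times c_0$, with the norm
$\|(w,\sigma)\|=\max\{\|w\|,2\|\sigma\|/\tau\}$. This space is isomorphic to
$c_0$. We put $\beta(w,\sigma)=\beta(w)$, so that (d) follows from Step 3.
Finally, we define $U_a(w,\sigma)=(w',\sigma'')$ by
$$\sigma'=\sigma+\psi(w),\qquad w'=w+\gamma(a,\sigma'),\qquad
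\sigma''=\sigma'-\psi(w').$$
Each of these three operations adds to one variable a regular function of the
others. This gives (a).

In (b) and (c), we may assume that $a\ne0$, since $U_0$ is the identity. By
homogeneity, we may also assume that $\|a\|+\|(w,\sigma)\|=1$. Then
$w,w'\in B_W$ and $\|\sigma\|\le\tau/2$. We have $\|w'-w\|\le\|a\|$, and
$\|\sigma''-\sigma\|\le\rho\le\kappa\tau/2$ by \eqref{inv}. This proves (b).

Let $m$ be the first index such that $\psi_m(w)\le\tau$, and let
$\f=\f(\sigma'/\|a\|)$. Then $\lambda^0(w)_m=1$. We also have $\f_m=1$. This is
clear if $m=1$. Otherwise it follows from $\sigma'_{m-1}>\tau/2$ and
$\|a\|\le1$. So $\chi(\f,\lambda^0(w))=1$, and (c) follows from \eqref{shift}.
\end{proof}

We now bring in the extension property. It removes the jumps of $\beta$, and
this lets us move almost all the information about a point of $B_X$ into a
copy of $B$.

\begin{prop}\label{swap}
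Let $X$ be a separable Banach space such that $B_X$ has the extension property,
and let $\delta>0$. There exist a uniform homeomorphism $\Psi$ of $B_X\times B$
onto itself and a map $j:B\to X$ such that
$$\Psi(z,x)=(z',y)\quad\Longrightarrow\quad\|z-j(y)\|\le\delta.$$
\end{prop}

\begin{proof}
Regard $X$ as a subspace of $\ell_\infty$. Let $r:\ell_\infty\to4B_X$ be a
uniformly continuous retraction, with modulus of continuity $\omega$. Put
$\theta=\min\{1/6,\delta/10\}$, and choose $\e>0$ with
$\e+3\omega(\e)\le\theta^2$. Let $E$, $U_a$, $\beta$ and $\rho$ be given by
Proposition \ref{action}.

By (d), $\|\beta(\xi)-\beta(\xi')\|\le\e+(8/\rho)\|\xi-\xi'\|$ on $S_E$. So the
coordinatewise inf-convolution
$$l(\xi)_n=\inf_{\xi'\in S_E}\Big(\beta(\xi')_n+\frac8\rho\|\xi-\xi'\|\Big)$$
is a Lipschitz map from $S_E$ into $\ell_\infty$, with
$\|l(\xi)-\beta(\xi)\|\le\e$. Let $j:E\to X$ be the positively homogeneous
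extension of $r\circ l$. It is regular, and
$\|j(\xi)-\beta(\xi)\|\le\omega(\e)\|\xi\|$. By (b),
$\|U_a\xi\|\le2(\|a\|+\|\xi\|)$. Hence (c) gives
\begin{equation}\label{equi}
\|j(U_a\xi)-j(\xi)-a\|\le\theta^2(\|a\|+\|\xi\|).
\end{equation}

Define $\Phi(z,\xi)=(z',\xi')$ on $X\times E$ by
$$a=z-j(\xi),\qquad\xi'=U_a\xi,\qquad z'=j(\xi')-a.$$
Each of the maps $(z,\xi)\mapsto(a,\xi)\mapsto(a,\xi')\mapsto(z',\xi')$ is a
biregular bijection, and so is $\Phi$. We introduce the gauges
$$\nu_0(\xi)=\max\{\|j(\xi)\|,\ \theta\|\xi\|\},\qquad
\nu(z,\xi)=\max\{\|z\|,\ \nu_0(\xi)\}.$$

Assume that $\nu(z,\xi)=1$. Then $\|a\|\le2$ and $\|a\|+\|\xi\|\le2/\theta$.
Both $j(\xi')-z$ and $z'-j(\xi)$ are equal to $j(\xi')-j(\xi)-a$. So
\eqref{equi} and (b) imply that
$$\|j(\xi')-z\|\le2\theta,\qquad\|z'-j(\xi)\|\le2\theta,\qquad
\theta\|\xi'-\xi\|\le3\theta.$$
Thus the number $c=\nu(z',\xi')$ satisfies $|c-1|\le3\theta$, and
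\begin{equation}\label{close}
\|z-j(\xi'/c)\|=\frac{\|cz-j(\xi')\|}c\le\frac{5\theta}{1-3\theta}\le\delta.
\end{equation}

Let $\Psi$ be obtained from $\Phi$ by Lemma \ref{radial}, with the gauge $\nu$
on both sides. It is a uniform homeomorphism of
$\{\nu\le1\}=B_X\times\{\nu_0\le1\}$ onto itself. By \eqref{close}, the
required inequality holds when $\nu(z,\xi)=1$. By homogeneity, it holds on
$\{\nu\le1\}$. It remains to identify $\{\nu_0\le1\}$ with $B$. Lemma
\ref{radial} allows this, since $E$ is isomorphic to $c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). We first show that $B_X\times B^\N\approx B^\N$, by an inductive
convergence argument of the kind used in infinite dimensional topology.

We choose numbers $\delta_k>0$, and maps $\Psi_k$ given by Proposition
\ref{swap} for $\delta_k$, one after the other. Let $g_k:B_X\times B\to B_X$ be
the first component of $\Psi_k^{-1}$. For each $y\in B$, the set
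$g_k(B_X\times\{y\})$ has diameter at most $2\delta_k$. For $0\le m\le k$,
define $G_{m,k}:B_X\times B^\N\to B_X$ by
$$G_{m,m}(z,y)=z,\qquad G_{m,k}(z,y)=G_{m,k-1}(g_k(z,y_k),y)\quad(m<k).$$
These maps are uniformly continuous. Once $\Psi_1,\dots,\Psi_{k-1}$ are known,
we can therefore take $\delta_k$ so small that, for all $m<k$ and $y\in B^\N$,
$$\|z-z'\|\le2\delta_k\quad\Longrightarrow\quad
\|G_{m,k-1}(z,y)-G_{m,k-1}(z',y)\|\le2^{-k}.$$
Then, for $k>m$, the sets $G_{m,k}(B_X\times\{y\})$ have diameter at most
$2^{-k}$, and they decrease with $k$. So $G_{m,k}(0,y)$ converges as
$k\to\infty$, uniformly in $y$. Its limit $z_m(y)$ is a uniformly continuous
function of $y$. The sequence $(z_m(y))_{m\ge0}$ satisfies
\begin{equation}\label{thread}
\forall k\ge1\qquad z_{k-1}=g_k(z_k,y_k).
\end{equation}
It is the only solution of \eqref{thread} in $B_X$, since any solution has
$z_m\in G_{m,k}(B_X\times\{y\})$ for all $k>m$.

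Now define $H:B_X\times B^\N\to B^\N$ by $H(z_0,(x_k))=(y_k)$, where
$$(z_k,y_k)=\Psi_k(z_{k-1},x_k)\qquad(k\ge1).$$
Each coordinate of $H$ is uniformly continuous, and hence so is $H$. The
relations above imply \eqref{thread}. Therefore each $y\in B^\N$ has exactly
one preimage. It is given by $z_0=z_0(y)$, with $x_k$ the second component of
$\Psi_k^{-1}(z_k(y),y_k)$. These are uniformly continuous functions of $y$. So
$H$ is a uniform homeomorphism, and Theorem \ref{power} gives (2).

Conversely, $B$ has the extension property \cite{L}, and $B_X$ is a Lipschitz
retract of $B_X\times B$. So (2) implies (1). The equivalence of (2) and (3)
follows from Proposition \ref{sphere}, applied to $X\oplus_\infty c_0$ and to
$c_0$. By Lemma \ref{radial}, the choice of the norm on the direct sum does
not matter. If $X$ contains $c_0$, Proposition \ref{sphere} also shows that
(2), (4) and (5) are equivalent.
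\end{proof}

\begin{rem}
Let $X$ be separable. Suppose that, for a single exponent $\alpha\in(0,1]$,
the $\alpha$-H\"older maps from subsets of $\ell_\infty$ into $X$ have
$\alpha$-H\"older extensions. This is the case when
$\mathcal B(\ell_\infty,X)\ne\emptyset$, in the notation of \cite{N,LR}.
Extend the identity of $B_X\subset\ell_\infty$, and compose with the radial
retraction onto $B_X$. This shows that (1) holds. So the possibility of
extending H\"older maps into $X$ forces $S_{X\oplus c_0}\approx S_{c_0}$.
\end{rem}

\section{Unit balls of $C(K)$ spaces}

For $C(K)$ itself, Theorem \ref{main} can be combined directly with \cite{L}.
We will treat the larger class of targets which appears in
\cite[Proposition 3.1]{LR}, namely the spaces which are
$\mathcal L^\infty_\lambda$ for every $\lambda>1$. These are the
\emph{$L_1$-preduals}, that is, the spaces whose dual is isometric to some
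$L_1(\mu)$. They include the spaces $C(K)$ and $C_0(L)$, the spaces of
continuous affine functions on Choquet simplices, and the Gurariy space.

\begin{theorem}\label{CK}
Let $X$ be a separable infinite dimensional $L_1$-predual, for instance $C(K)$
with $K$ an infinite compact metric space. Then
$$B_X\approx B_{c_0}\qquad\text{and}\qquad S_X\approx S_{c_0}.$$
In particular, there is a norm preserving, positively homogeneous bijection
from $X$ onto $c_0$ which is uniformly continuous on bounded sets together with
its inverse.
\end{theorem}

We need the extension property for these spaces, and we include a proof.

\begin{lem}\label{predual}
Every separable infinite dimensional $L_1$-predual $X$ is linearly isometric to
a Lipschitz retract of $\ell_\infty$.
\end{lem}

\begin{proof}
By \cite{LL,MP}, $X$ is the closure of an increasing union of subspaces $X_n$,
with $X_n$ isometric to $\ell_\infty^n$. Each extreme point of $B_{X_n^*}$
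extends to an extreme point of $B_{X_{n+1}^*}$. So we can choose the
coordinates inductively in such a way that the inclusion of $X_n$ into
$X_{n+1}$ is $x\mapsto(x,f_n(x))$, for a linear form $f_n$ of norm at most $1$.
In this way $X$ becomes a subspace of $\ell_\infty$, with
$$X_n=\{x\in\ell_\infty:\ x_{k+1}=f_k(x_1,\dots,x_k)\ \text{for all }k\ge n\}.$$

For $y\in\ell_\infty$, put $d=\dist(y,X)$ and $D_n=(9d-4\dist(y,X_n))_+$.
Define $r(y)=(r_n)$ by $r_1=y_1$ and
$$r_{n+1}=\pi_{[y_{n+1}-D_n,\ y_{n+1}+D_n]}\big(f_n(r_1,\dots,r_n)\big).$$
By \eqref{median} and induction, $r$ is $14$-Lipschitz. If $y\in X$, all the
$D_n$ vanish and $r(y)=y$.

Let $y\notin X$. Then $D_n\to5d>0$. Let $m$ be the first index with $D_m>0$,
and pick $x\in X_m$ with $\|x-y\|<9d/4$. We have $r_n=y_n$ for $n\le m$. For
$n\ge m$, the number $r_{n+1}$ lies between $y_{n+1}$ and
$f_n(r_1,\dots,r_n)$. By induction, both of these numbers are within $\|x-y\|$
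of $x_{n+1}=f_n(x_1,\dots,x_n)$, and hence so is $r_{n+1}$. In particular, the
two numbers differ by less than $9d/2$, which is smaller than $D_n$ for large
$n$. So $r_{n+1}=f_n(r_1,\dots,r_n)$ for large $n$, and $r(y)\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CK}]
Lemma \ref{predual} and the radial retraction show that $B_X$ has the
extension property. By a theorem of Zippin \cite{Z}, $X$ contains $c_0$. So
Theorem \ref{main} applies. For the last assertion, extend a uniform
homeomorphism between the spheres by homogeneity.
\end{proof}

The same uniform type is shared by spaces which are far from being
$\mathcal L^\infty$ spaces.

\begin{cor}
Let $Y\ne\{0\}$ be a separable Banach space whose ball has the extension
property, for instance a separable superreflexive space or $L_1$. Let $K$ be an
infinite compact metric space. Then
$$S_{c_0\oplus Y}\approx S_{C(K;Y)}\approx S_{c_0}.$$
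\end{cor}

\begin{proof}
The examples are covered by \cite{L}, Lemma \ref{radial} and the Mazur map. The
assertion on $c_0\oplus Y$ is part of Theorem \ref{main}. That theorem also
provides uniformly continuous maps $i:B_Y\to B$ and $q:B\to B_Y$ such that
$q\circ i$ is the identity. Composing functions on $K$ with $i$ and $q$, we see
that the ball of $C(K;Y)$ is uniformly homeomorphic to a uniform retract of the
ball of $C(K;c_0)$. The latter space is a separable $L_1$-predual. So the ball
of $C(K;Y)$ has the extension property. Since $C(K;Y)$ contains $c_0$, Theorem
\ref{main} applies once more.
\end{proof}

\begin{rem}
Neither hypothesis can be removed from the statement that a separable space
containing $c_0$, whose ball has the extension property, has the sphere of
$c_0$. The ball of $\ell_2$ has the extension property, but it is not uniformly
homeomorphic to $B$ \cite{E}. If $Y$ is the subspace of $L_1$ constructed in
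\cite{K4}, then $S_{c_0\oplus Y}\not\approx S_{c_0}$ by Theorem \ref{main}.

Theorem \ref{CK} also fails for general $\mathcal L^\infty$ spaces. Su\'arez
\cite{S} has obtained separable $\mathcal L^\infty$ spaces with Kalton's
property $Q$, and $B$ does not embed uniformly into a space with this property
\cite{K3}.
\end{rem}

\begin{rem}
The spheres of $c_0$ and $C[0,1]$ are not bi-Lipschitz equivalent. Otherwise
the spaces themselves would be, by homogeneous extension, in contradiction
with \cite{JLS}. Our proof gives no useful modulus of continuity, and we do not
know whether the homeomorphism can be made H\"older in both directions. Nor
does it decide whether the whole spaces $C(\omega^\omega)$ and $C[0,1]$ are
uniformly homeomorphic.
\end{rem}

\end{document}
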